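\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\dq}{\overline{\partial}}
\renewcommand{\o}[1]{\overline{#1}}
\DeclareMathOperator{\PSH}{PSH}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Sing}{Sing}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\title[$L^2$-extension on singular spaces]
{The Ohsawa--Takegoshi extension theorem on singular complex spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a locally irreducible Stein space, for instance a normal one.
We prove a semiglobal $L^2$-extension theorem from arbitrary subvarieties of $X$
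which is uniform in all negative plurisubharmonic weights $\varphi$.
The singularities are arbitrary and no Jacobian factor appears.
Instead, the data are measured with the weight $A\varphi$, where $A$ does not
depend on $\varphi$. This loss cannot be avoided, and the theorem characterizes
local irreducibility. The main step is a uniform thinness estimate for
plurisubharmonic functions, which also leads to singular versions of Skoda's
division theorem and of H\"ormander's estimate for $(p,1)$-forms.
\end{abstract}

\maketitle

\section{Introduction}

Much of complex analysis on manifolds rests on three weighted $L^2$-theorems:
H\"ormander's solution of the $\dq$-equation \cite{Hoe1}, Skoda's division theorem
\cite{Sk}, and the extension theorem of Ohsawa and Takegoshi \cite{OT}.
They hold for every plurisubharmonic weight, with constants that do not depend on
the weight. This uniformity is what is needed in applications such as Demailly's
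approximation theorem \cite{De2} or Siu's invariance of plurigenera \cite{Siu}.

In his paper on compactness of the $\dq$-Neumann operator at isolated singularities,
Ruppenthal \cite{Rp} points to the Ohsawa--Takegoshi theorem as an example of the
analytic tools that singular spaces lack. The unweighted theory has advanced since
then (see e.g.\ \cite{OR}). The weighted theory carries over to $(n,q)$-forms, where
$n$ is the dimension (see \cite{De1}, \cite{PS1}, \cite{Wa}). For functions, however,
the known estimates require the data to vanish along the singular set.
This appears as a Jacobian factor in the extension theorem of Manivel and Demailly
(see \cite{Man}, \cite{De3}, and \cite{CP} for refinements), and as a power of the
distance to the singular set in the work of Forn{\ae}ss, {\O}vrelid and Vassiliadou
\cite{FOV}. Such estimates do not even extend the constant $1$ from a singular point.
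The factor cannot simply be dropped: Guan and Li \cite{GL} showed that the classical
statement, for a subvariety of a small ball, characterizes regular points of the
subvariety (see also \cite{KS}).

We show here that the loss can be moved from the singular set to the weight,
and that one then obtains uniform theorems for arbitrary singularities.

Let $X$ be a Hermitian complex space\footnote{Complex spaces are reduced, and the metric
is locally induced by a smooth Hermitian metric in an embedding. Holomorphic and
plurisubharmonic functions are locally restrictions of such functions in an embedding.
Integrals are taken over the regular part.} of pure dimension $n$, and
$X^*=X-\Sing X$. We write $\PSH^-(X)$ for the set of plurisubharmonic functions
$\varphi\le 0$ which are not identically $-\infty$ on any irreducible component.
The space $X$ is locally irreducible if all its germs are irreducible.
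Every normal space has this property. Our main result is:

\begin{thm}\label{thm:ext}
Let $X$ be a locally irreducible Hermitian Stein space of pure dimension $n$,
$\Omega\subset\subset X$ an open set, and $Y\subset X$ a closed analytic subset of
pure dimension. Then there are constants $A\ge1$ and $C>0$ with the following property.
For every $\varphi\in\PSH^-(X)$ and every $f\in\OO(Y)$ there exists $F\in\OO(\Omega)$
such that $F=f$ on $Y\cap\Omega$ and
\[
\int_\Omega |F|^2e^{-\varphi}\,dV_X\le C\int_Y|f|^2e^{-A\varphi}\,dV_Y .
\]
\end{thm}

The set $Y$ may be singular, reducible, or contained in $\Sing X$.
When $Y$ is a point, the constants can be chosen independently of the point.
In other words, the weighted Bergman kernel of $\Omega$ satisfies
$\log K_{\varphi}\ge A\varphi-\log C$ everywhere, the singular set included.
This property singles out exactly the spaces of Theorem \ref{thm:ext}:

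\begin{thm}\label{thm:char}
For a Hermitian complex space $X$ of pure dimension, the following are equivalent:

(i) $X$ is locally irreducible.

(ii) For every Stein open set $U\subset X$ and every open $\Omega\subset\subset U$
there are $A\geq1$, $C>0$ such that for all $\varphi\in\PSH^-(U)$ and all $x\in\Omega$
there exists $f\in\OO(\Omega)$ with
\[
f(x)=1\quad\text{and}\quad\int_\Omega|f|^2e^{-\varphi}\,dV_X\le Ce^{-A\varphi(x)}.
\]
If $\Omega$ is a neighborhood of the origin in the part $U$ of the normal surface
$\{z_1z_2=z_3^k\}$, $k\ge2$, that lies in the unit ball, then necessarily $A\ge k$.
\end{thm}

So the loss in the exponent is unavoidable, already at rational double points.
The passage from $X$ to $\Omega$ in Theorem \ref{thm:ext} is unavoidable as well.
Diederich and Mazzilli \cite{DM} found a bounded holomorphic function on a
hypersurface in the ball of $\C^3$ which has no square-integrable extension to the ball.

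The other two classical theorems have analogues of the same kind.
Let $\dq_w$ denote the $\dq$-operator in the sense of distributions on the regular part.

\begin{thm}\label{thm:dbar}
Let $X$ and $\Omega$ be as in Theorem \ref{thm:ext}, and $0\le p\le n$.
There are $A\geq 1$, $C>0$ with the following property. Let $\varphi\in\PSH^-(X)$, and
let $v$ be a $(p,1)$-form on $X^*$ with $\int_X|v|^2e^{-A\varphi}dV_X<\infty$.
Assume that every point of $X$ has a neighborhood $U$ such that
$v\in\dq_wL^2_{p,0}(U^*)$. Then there is a $(p,0)$-form $u$ on $\Omega^*$ with
$\dq_wu=v$ and
\[
\int_\Omega|u|^2e^{-\varphi}\,dV_X\le C\int_X|v|^2e^{-A\varphi}\,dV_X .
\]
\end{thm}

At regular points the assumption only says that $\dq_wv=0$.
Thus weights create no obstructions beyond the local ones of the unweighted equation.

\begin{thm}\label{thm:div}
Let $X$ and $\Omega$ be as in Theorem \ref{thm:ext}, and $m\ge1$.
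There are $A\ge 1$, $C>0$ with the following property. Let $\varphi\in\PSH^-(X)$,
$h\in\OO(X)^m$ with $|h|\le1$, and $f\in\OO(X)$ with
\[
I:=\int_X|f|^2|h|^{-2A}e^{-A\varphi}\,dV_X<\infty .
\]
Then $f=\sum u_jh_j$ on $\Omega$, where $u\in\OO(\Omega)^m$ and
$\int_\Omega|u|^2e^{-\varphi}dV_X\le CI$.
\end{thm}

We do not obtain explicit values for $A$, and we make no claim about $(p,q)$-forms
with $q\ge2$.

The idea of the proof is to push $\varphi$ forward by a finite map to $\C^n$ and to use
the classical theorem there. This works at a point $x$ if the values of $\varphi$ on the
fiber through $x$ are not much smaller than $\varphi(x)$. We show that the set
$\{\varphi<A\varphi(x)\}$ is thin at $x$, uniformly in $\varphi$, in $x$ and in the scale
(Theorem \ref{thm:thin}). So the fiber misses this set for most finite maps.
It follows that every weight can be replaced, up to a fixed loss, by one of the form
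$\log\sum|G_j|^2$ with $G_j$ holomorphic (Theorem \ref{thm:sandwich}).
For such weights we prove a division theorem with uniform bounds
(Proposition \ref{prop:Y}).

Both parts have predecessors. The thinness estimate is a metric relative of Izumi's
inequality \cite{Iz}, which was extended to Lelong numbers by Pan \cite{Pan} and made
uniform in the center, for normal varieties, by Polstra \cite{Po}.
Descent along a finite map to a regular space is a familiar device in the study of such
uniform bounds (see \cite{HKV}). The division theorem is a quantitative form of Huneke's
uniform Artin--Rees and Brian\c{c}on--Skoda theorems \cite{Hu}, for which analytic proofs
are given in \cite{ASS} and \cite{Sz}. Our proof of it follows the scheme of
\cite{Hoe2}, Section 7.6. For Theorem \ref{thm:dbar} we use the Nash bundle on a
resolution, as in \cite{PS2}. The unweighted equation for $(p,1)$-forms on projective
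varieties was studied in \cite{OV}.

Section \ref{sec:prelim} collects facts about branched coverings.
The thinness estimate is proved in section \ref{sec:thin} and applied to extension from
points in section \ref{sec:points}. Section \ref{sec:division}, which is independent of
these two sections, contains the division theorem.
The four theorems above are deduced in section \ref{sec:proofs}.

\section{Plurisubharmonic functions on branched coverings}\label{sec:prelim}

In proving the estimates of the introduction, we may replace the Stein space by a
relatively compact Stein neighborhood of $\o\Omega$. This has a closed embedding into
some $\C^N$ (see \cite{Na}). Our proofs only use integrals over compact sets, on which
all Hermitian metrics are comparable. The finitely many connected components meeting
$\o\Omega$ can be treated separately, and the case $n=0$ is trivial.
So, except in section \ref{sec:sharp}, we assume:
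\begin{quote}
$X\subset\C^N$ is a closed, connected, locally irreducible analytic set of pure
dimension $n\ge1$, with the Euclidean metric.
\end{quote}
We write $\lambda$ for Lebesgue measure, $\vol$ for the measure $dV=dV_X$, and $D_\tau$
for the polydisc of radius $\tau$ about $0\in\C^n$. Constants $C,c>0$ may change from
line to line. They never depend on the weight, on the data, or on the points and radii
under consideration.

We use three standard facts. First, let $B'\subset\subset B$ be balls in $\C^N$.
By Cartan's Theorem B and the open mapping theorem, every bounded $f\in\OO(X\cap B)$
has an extension $\tilde f\in\OO(B')$ with
\begin{equation}\label{eq:bdd}
\sup_{B'}|\tilde f|\le C\sup_{X\cap B}|f| .
\end{equation}
Second, for compact sets $K,K'\subset X$ we have
\begin{equation}\label{eq:harnack}
\int_{K'}|\varphi|\,dV\le C|\varphi(x)|\quad\text{for all }\varphi\in\PSH^-(X),\ x\in K.
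\end{equation}
Indeed, a resolution of $X$ (see \cite{Hi}, \cite{BM}) is a connected manifold, and there
one applies the sub-mean value inequality along chains of balls.
In particular, $\varphi<0$ everywhere unless $\varphi\equiv0$.
Third, the theorem of Ohsawa and Takegoshi \cite{OT} says the following.
If $\psi$ is plurisubharmonic on $D_\tau$, $\tau\le1$, and $\psi(w)>-\infty$, then there
is $f\in\OO(D_\tau)$ with
\begin{equation}\label{eq:OT}
f(w)=1,\qquad\int_{D_\tau}|f|^2e^{-\psi}\,d\lambda\le C_ne^{-\psi(w)} .
\end{equation}

In the smooth case, thinness is a consequence of \eqref{eq:OT}:

\begin{lem}\label{lem:smooth}
Let $\tau<1$ and $\kappa>0$. There is $\rho_0>0$ such that
\[
\lambda\{w'\in B(w,6\rho):\psi(w')<(\kappa+2)\psi(w)\}\le\rho^\kappa
\]
for all $\rho<\rho_0$, $\psi\in\PSH^-(D_1)$ and $w\in D_\tau$ with $-\infty<\psi(w)<0$.
\end{lem}

\begin{proof}
Multiplying $\psi$ by a positive number, we may assume that $\psi(w)=\log\rho$.
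Take $f$ as in \eqref{eq:OT}. Since $\psi\le0$, we have $|\nabla f|\le C\rho^{-1/2}$ in a
ball of fixed radius about $w$. Hence $|f|\ge1/2$ on $B(w,6\rho)$ if $\rho$ is small, and
$\int_{B(w,6\rho)}e^{-\psi}d\lambda\le C/\rho$.
On the set in question, $e^{-\psi}>\rho^{-\kappa-2}$. So its measure is at most
$C\rho^{\kappa+1}$.
\end{proof}

Let $V\subset\subset X$ be open, $D\subset\C^n$ a polydisc or a ball, and $\pi:V\to D$ a
proper holomorphic map. Then $\pi$ is a finite branched covering, of degree $d$ say.
Choose $\delta\in\OO(D)$, $\delta\not\equiv0$, such that $\pi$ is an unbranched covering
over $\{\delta\ne0\}$. We write $\delta(y)$ for $\delta(\pi(y))$.
Define $J$ by $\pi_*dV=J\,d\lambda$. For $\varphi\in\PSH^-(X)$ and $w\in D$, let
\[
\varphi_1(w)\ge\dots\ge\varphi_d(w)
\]
be the values of $\varphi$ on $\pi^{-1}(w)$, repeated according to the local degrees of
$\pi$, and put $S_k=\varphi_1+\dots+\varphi_k$.

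\begin{lem}\label{lem:cover}
(a) $S_k\in\PSH^-(D)$ for $1\le k\le d$.

(b) Let $D'\subset\subset D$. Then $J\le C|\delta|^{-2n}$ on $D'$. There is $b>0$ such
that $Z_\epsilon=D'\cap\{|\delta|<\epsilon\}$ satisfies
$\lambda(Z_\epsilon)+\vol(\pi^{-1}(Z_\epsilon))\le C\epsilon^b$ for all $\epsilon>0$.
Moreover, $J\in L^{1+b/2n}(D')$.
\end{lem}

\begin{proof}
(a) Near a fiber, $\varphi$ is a decreasing limit of continuous plurisubharmonic
functions. So we may assume that $\varphi$ is continuous, and then $S_k$ is continuous.
On $\{\delta\neq0\}$ it is locally a maximum of finitely many plurisubharmonic functions.
Hence it is plurisubharmonic on $D$. For general $\varphi$, the limit is not identically
$-\infty$ by \eqref{eq:harnack}.

(b) For $w\in D'$, the local inverses of $\pi$ are bounded holomorphic maps on
$B(w,c|\delta(w)|)$. So the bound for $J$ follows from Cauchy's estimates.
For small $b>0$, the function $|\delta|^{-b}$ is integrable on $D'$, and also on
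$\pi^{-1}(D')$, as one sees on a resolution. This gives the estimate for $Z_\epsilon$, and
\[
\int_{D'}J^{1+b/2n}d\lambda\le C\int_{\pi^{-1}(D')}|\delta|^{-b}dV<\infty .\qedhere
\]
\end{proof}

\section{Thinness on locally irreducible spaces}\label{sec:thin}

Let $K$ be the intersection of $X$ with a closed ball. We use Bishop's theorem on special
analytic polyhedra (see \cite{Bi}, or \cite{GR}, Chapter VII.C). It provides a holomorphic
map $\pi:X\to\C^n$ and an open set $P$ with $K\subset P\subset\subset X$, which is a union
of connected components of $\pi^{-1}(D_1)$. Then $\pi:P\to D_1$ is proper, and we use the
notation $d,\delta,J,S_k$ for this covering. Fix $\eta>0$ with
$\pi(K)\subset D_{1-4\eta}$. From now on $\rho>0$ is so small that
$B(\pi(x),3\rho)\subset\subset D_{1-3\eta}$ for all $x\in K$.

For $x\in K$, let $V(x,\rho)$ be the connected component of
$P\cap\pi^{-1}(B(\pi(x),\rho))$ that contains $x$, and let
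\[
W(x,\rho,\epsilon)=\{y\in P:\ |\pi(y)-\pi(x)|<2\rho,\ |\delta(y)|>\epsilon\}.
\]
The next lemma is a quantitative form of local irreducibility.

\begin{lem}\label{lem:conn}
(a) There is an integer $L\geq 1$ such that $X\cap B(x,\rho^L)\subset V(x,\rho)$ for all
$x\in K$ and all small $\rho$.

(b) For each integer $\mu\ge1$ there is an integer $\mu'>\mu$ such that, for all $x\in K$
and all small $\rho$, the set $\{y\in V(x,\rho):|\delta(y)|\ge\rho^\mu\}$ lies in a single
connected component of $W(x,\rho,\rho^{\mu'})$.
\end{lem}

\begin{proof}
Let $\epsilon_a(\rho)$ be the supremum of all $\epsilon\le1$ for which (a) holds for all
$x\in K$ with $\epsilon$ in place of $\rho^L$. Define $\epsilon_b(\rho)$ in the same way,
with $\epsilon$ in place of $\rho^{\mu'}$ in (b).

We use two facts about globally subanalytic sets (see \cite{vdDM}, section 4).
In a subanalytic family, the relation that two points lie in the same connected component
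of a fiber is subanalytic. A positive subanalytic function of $\rho>0$ exceeds some power
of $\rho$ near $0$. By the first fact, $\epsilon_a$ and $\epsilon_b$ are subanalytic.
By the second, it suffices to show that they are positive for each fixed $\rho$.

The sets $V(x',\rho/2)$, $x'\in K$, form an open cover of $K$. If $x\in V(x',\rho/2)$,
then $V(x',\rho/2)\subset V(x,\rho)$. So $\epsilon_a(\rho)>0$ by the Lebesgue number lemma.

Suppose that $\epsilon_b(\rho)=0$. Then there are $x_j\in K$ and points
$y_j,y_j'\in V(x_j,\rho)$ with $|\delta|\ge\rho^\mu$ which lie in different components of
$W(x_j,\rho,1/j)$. We may assume that $(x_j,y_j,y_j')\to(x,y,y')$.
For large $j$ we have $V(x_j,\rho)\subset V(x,5\rho/4)$, so that $y,y'\in V(x,3\rho/2)$.
This set is connected and locally irreducible, hence irreducible. Therefore $y$ and $y'$
are joined by a path in the manifold $V(x,3\rho/2)-\{\delta=0\}$.
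Adding short arcs at both ends, we obtain a path from $y_j$ to $y_j'$ in
$W(x_j,\rho,1/j)$ for large $j$. This is a contradiction.
\end{proof}

\begin{thm}\label{thm:thin}
For every $\nu>0$ there are $A\ge1$ and $s_0>0$ such that
\[
\vol\{y\in X\cap B(x,s):\varphi(y)<A\varphi(x)\}\le s^\nu
\]
for all $\varphi\in\PSH^-(X)$, all $x\in K$ and all $s<s_0$.
\end{thm}

\begin{proof}
Since $\nu$ is arbitrary, Lemma \ref{lem:conn} (a) reduces the claim to
\begin{equation}\label{eq:thinV}
\vol\{y\in V:\varphi(y)<A\varphi(x)\}\le\rho^\nu,\qquad V=V(x,\rho),
\end{equation}
for small $\rho$. We may assume that $\varphi<0$ everywhere and $\varphi(x)>-\infty$.

Take $b$ from Lemma \ref{lem:cover} for $D'=D_{1-\eta}$. Choose an integer $\mu$ with
$b\mu\ge\nu+2n+1$, then $\mu'$ from Lemma \ref{lem:conn} (b), and put
\[
\kappa=2n(\mu'+1)+\nu+1,\quad r=\rho^{\mu'+1},\quad z=\pi(x),\quad W=W(x,\rho,\rho^{\mu'}).
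\]
How small $\rho$ has to be in what follows does not depend on $\varphi$ or $x$.

\smallskip
\emph{Step 1: the ordered values.}
Let $m_k\in(-\infty,0)$ be the maximum of $S_k$ on $\o{B(z,3\rho)}$, and let
\[
\Gamma=\{w\in B(z,3\rho):\ S_k(w)\ge(\kappa+2)m_k\ \text{ for }k=1,\dots,d\}.
\]
Lemma \ref{lem:smooth}, applied to $S_k$ at a point where $m_k$ is attained, gives
\begin{equation}\label{eq:Gamma}
\lambda(B(z,3\rho)-\Gamma)\le d\rho^\kappa .
\end{equation}
Since $S_k\le\varphi_k\le S_k/k$, we have
\begin{equation}\label{eq:band1}
(\kappa+2)m_k\le\varphi_k(w)\le m_k/d\quad\text{for }w\in\Gamma .
\end{equation}
Consider the intervals and their union
\[
I_k=[\,4^n(\kappa+2)m_k,\ m_k/d\,],\qquad I=I_1\cup\dots\cup I_d\subset(-\infty,0).
\]
The ratio of two numbers in the same connected component of $I$ is at most
$A_1=(4^n(\kappa+2)d)^d$. It remains to see that the values of $\varphi$ on most of $V$
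belong to one component.

\smallskip
\emph{Step 2: a continuous substitute for $\varphi$.}
Let $y\in W$ and $w=\pi(y)$. For small $\rho$, the ball $B(w,3r)$ lies in $B(z,3\rho)$ and
misses $\{\delta=0\}$, because $\delta$ is Lipschitz on $D_{1-\eta}$.
Let $\sigma_y$ be the inverse of $\pi$ on this ball with $\sigma_y(w)=y$.
Let $\Phi(y)$ be the mean value of $\varphi\circ\sigma_y$ over $B(w,r)$.
Then $\Phi$ is continuous on $W$, and $\varphi\le\Phi$.

Let $\Phi_1(w)\ge\dots\ge\Phi_d(w)$ be the values of $\Phi$ on the fiber over $w$.
We claim that
\begin{equation}\label{eq:band2}
\Phi_k(w)\in I_k\quad\text{for all }w\in\pi(W).
\end{equation}
A sum of $k$ of the functions $\varphi\circ\sigma_y$, for distinct $y$ over $w$, is at
most $m_k$. Taking mean values, we get $k\Phi_k(w)\le m_k$, which gives the upper bound.
By \eqref{eq:Gamma} and the choice of $\kappa$, there is a point $w'\in\Gamma\cap B(w,r)$.
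By \eqref{eq:band1}, at least $k$ of the functions $\varphi\circ\sigma_y$ are
$\ge(\kappa+2)m_k$ at $w'$. Since $\varphi\le0$ and
$B(w,r)\subset B(w',2r)\subset B(w,3r)$, the sub-mean value inequality on $B(w',2r)$
yields $\Phi(y)\ge4^n\varphi(\sigma_y(w'))$. This gives the lower bound.

Next, we claim:
\begin{equation}\label{eq:same}
\begin{gathered}
\text{if $y\in W$ and $\pi(y)\in\Gamma$, then $\varphi(y)$ and $\Phi(y)$}\\
\text{lie in the same component of $I$.}
\end{gathered}
\end{equation}
Number the components of $I$ in increasing order, and let $i(t)$ be the number of the
component containing $t$. By \eqref{eq:band1} and \eqref{eq:band2}, the sums of
$i(\varphi(y))$ and of $i(\Phi(y))$ over the fiber are equal.
As $i(\varphi(y))\le i(\Phi(y))$ for every $y$, equality holds term by term.

\smallskip
\emph{Step 3: conclusion.} Let
\[
V'=\{y\in V:\ |\delta(y)|\ge\rho^\mu,\ \pi(y)\in\Gamma\}.
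\]
This set lies in one component of $W$, by Lemma \ref{lem:conn} (b).
Since $\Phi$ is continuous with values in $I$, it maps $V'$ into one component of $I$.
By \eqref{eq:same}, so does $\varphi$.

The map $\pi:V\to B(z,\rho)$ is proper. By Lemma \ref{lem:cover} (a), the fiberwise maximum
of $\varphi|_V$ is a negative plurisubharmonic function on $B(z,\rho)$. Its value at $z$ is
at least $\varphi(x)$, so it is $\ge2\varphi(x)$ on at least half of the ball.
The points of the ball that lie outside $\Gamma$ or satisfy $|\delta|<\rho^\mu$ have measure
at most $d\rho^\kappa+C\rho^{b\mu}=O(\rho^{2n+1})$. Hence there is $y_0\in V'$ with
$\varphi(y_0)\ge2\varphi(x)$. It follows that $\varphi\ge2A_1\varphi(x)$ on $V'$.

Finally, Lemma \ref{lem:cover} (b) and \eqref{eq:Gamma} give
\[
\vol(V-V')\le C\rho^{b\mu}+C\rho^{-2n\mu}\rho^\kappa\le C\rho^{\nu+1}.
\]
This proves \eqref{eq:thinV} with $A=2A_1$.
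\end{proof}

\begin{cor}\label{cor:thin}
For every $\epsilon>0$ there is $A\ge1$ such that, for all $\varphi\in\PSH^-(X)$ and all
$x\in K$, the set $\Sigma=\{y\in P:\varphi(y)<A\varphi(x)\}$ satisfies
\[
\int_\Sigma|y-x|^{-2n}\,dV(y)\le\epsilon .
\]
\end{cor}

\begin{proof}
We may assume $-\infty<\varphi(x)<0$, since otherwise $\Sigma$ is empty.
Apply Theorem \ref{thm:thin} with $\nu=2n+1$ and sum over dyadic shells.
For $s<s_0$ and all large $A$, the integral over $\Sigma\cap B(x,s)$ is at most $Cs$.
By \eqref{eq:harnack}, $\vol(\Sigma)\le C/A$, so the rest of the integral is at most
$Cs^{-2n}/A$. Choose first $s$ and then $A$.
\end{proof}

\section{Extension from points}\label{sec:points}

We keep $K$, $P$, $\pi$ and $\eta$ as in section \ref{sec:thin}.

\begin{thm}\label{thm:point}
There are $A\geq 1$, $C>0$ with the following property. For every $\varphi\in\PSH^-(X)$ and
every $x\in K$ with $\varphi(x)>-\infty$, there is a holomorphic function $f$ on a
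neighborhood of $K$ in $X$ such that $f(x)=1$ and
\[
\sup_K|f|^2+\int_K|f|^2e^{-\varphi}\,dV\le Ce^{-A\varphi(x)} .
\]
\end{thm}

\begin{proof}
Extend $\pi$ to an entire map on $\C^N$. Let $T$ be a ball about $0$ in the space of
complex $(n\times N)$-matrices, so small that $|ty|<\eta$ for $t\in T$ and $y\in\o P$. Put
\[
\pi_t(y)=\pi(y)+ty,\qquad P_t=P\cap\pi_t^{-1}(D_{1-\eta}).
\]
Since $\pi(bP)\subset bD_1$, the map $\pi_t:P_t\to D_{1-\eta}$ is proper.
Moreover, $K\subset P_t$ and $\pi_t(K)\subset D_{1-3\eta}$.
Let $d_t$ be the degree of this covering and $J_t$ its density as in
Lemma \ref{lem:cover}. By that lemma, $T$ is the union of the sets
\[
T_j=\{t\in T:\ d_t\le j,\ \|J_t\|_{L^{1+1/j}(D_{1-2\eta})}\le j\},\qquad j\ge1 .
\]
Fix $j$ such that $T_j$ has positive outer measure $\lambda^*(T_j)$.
This choice does not depend on $\varphi$ or $x$.

For a Borel set $\Sigma\subset P-\{x\}$, let $T(\Sigma)$ be the set of all $t\in T$ such that
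$\pi_t(y)=\pi_t(x)$ for some $y\in\Sigma$. We claim that
\begin{equation}\label{eq:crofton}
\lambda^*(T(\Sigma))\le C\int_\Sigma|y-x|^{-2n}\,dV(y).
\end{equation}
By subadditivity, we may assume that $s\le|y-x|\le2s$ on $\Sigma$ for some $s>0$.
Let $\Sigma'\subset\Sigma$ have diameter at most $\epsilon$, and pick $y_1\in\Sigma'$.
Every $t\in T(\Sigma')$ satisfies
\[
|t(y_1-x)+\pi(y_1)-\pi(x)|\le C\epsilon .
\]
After a unitary change of coordinates, this confines one column of $t$ to a ball of
radius $C\epsilon/s$. So $\lambda^*(T(\Sigma'))\le C(\epsilon/s)^{2n}$.
Covering $\Sigma$ by such sets, we obtain \eqref{eq:crofton}, because $\vol$ is the
$2n$-dimensional Hausdorff measure on $X$.

Now let $\Sigma=\{y\in P:\varphi(y)<A_0\varphi(x)\}$. By Corollary \ref{cor:thin} and
\eqref{eq:crofton}, we can fix $A_0\ge 1$, independently of $\varphi$ and $x$, such that
$\lambda^*(T(\Sigma))<\lambda^*(T_j)$. Choose $t\in T_j-T(\Sigma)$, and let $\psi$ be the sum
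of the values of $\varphi$ on the fibers of $\pi_t:P_t\to D_{1-\eta}$, with multiplicities.
By Lemma \ref{lem:cover} (a), $\psi\in\PSH^-(D_{1-\eta})$. Since $\varphi\le0$ and the fiber
through $x$ misses $\Sigma$,
\[
\psi\circ\pi_t\le\varphi\ \text{ on }P_t,\qquad\psi(\pi_t(x))\ge jA_0\varphi(x).
\]
Put $\gamma=j+1$, $A=\gamma jA_0$ and $\Lambda=e^{-A\varphi(x)}$.
By \eqref{eq:OT}, there is $f_0\in\OO(D_{1-\eta})$ with $f_0(\pi_t(x))=1$ and
$\int|f_0|^2e^{-\gamma\psi}d\lambda\le C\Lambda$. In particular, $|f_0|^2\le C\Lambda$ on
$D_{1-2\eta}$. For $f=f_0\circ\pi_t$, H\"older's inequality gives
\begin{align*}
\int_K|f|^2e^{-\varphi}dV&\le\int_{D_{1-2\eta}}|f_0|^2e^{-\psi}J_t\,d\lambda\\
&\le j\Big(\int_{D_{1-2\eta}}|f_0|^{2\gamma}e^{-\gamma\psi}d\lambda\Big)^{1/\gamma}
\le C\Lambda.\qedhere
\end{align*}
\end{proof}

A \emph{holomorphic weight} on a ball $B\subset\C^N$ is a finite or infinite sequence
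$G=(G_j)$ in $\OO(B)$, not all zero, such that $|G|^2:=\sum|G_j|^2\le1$.
The next theorem reduces arbitrary weights to holomorphic ones.

\begin{thm}\label{thm:sandwich}
Let $B\subset\C^N$ be a ball meeting $X$. There are $A_1\geq 1$, $c>0$ such that for every
$\varphi\in\PSH^-(X)$ there is a holomorphic weight $G$ on $B$ with
\begin{equation}\label{eq:sandwich}
|G|^2\ge c\,e^{A_1\varphi}\ \text{ on }X\cap B,\qquad
\int_{X\cap B}|G|^2e^{-\varphi}\,dV\le1 .
\end{equation}
\end{thm}

\begin{proof}
Apply Theorem \ref{thm:point} for a larger ball, extend the resulting functions by
\eqref{eq:bdd}, and rescale them. For every $x\in X\cap B$ with $\varphi(x)>-\infty$, we obtain
$g_x\in\OO(B)$ with
\[
|g_x|\le1,\quad|\nabla g_x|\le1,\quad\int_{X\cap B}|g_x|^2e^{-\varphi}dV\le1,\quad
|g_x(x)|=c_0e^{A\varphi(x)/2},
\]
where $c_0\in(0,1]$ is fixed. For $l\ge0$ let
\[
K_l=\{x\in X\cap B:\ 2^{-l-1}<e^{A\varphi(x)/2}\le2^{-l}\},
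\]
and let $N_l$ be a maximal $c_02^{-l-2}$-separated subset of $K_l$.
It has at most $C4^{Nl}$ elements. Let $G$ consist of the functions
\[
c_12^{-(N+1)l}g_x,\qquad l\ge0,\ x\in N_l .
\]
If the constant $c_1$ is small enough, then $|G|\le1$ and the integral in
\eqref{eq:sandwich} is at most $1$. For $y\in K_l$ there is $x\in N_l$ with
$|x-y|\le c_02^{-l-2}$, and then $|g_x(y)|\ge c_02^{-l-2}$. Hence
$|G(y)|^2\ge c4^{-(N+2)l}\ge ce^{(N+2)A\varphi(y)}$.
\end{proof}

\section{Division with holomorphic weights}\label{sec:division}

Let $G$ be a holomorphic weight on a ball $B\subset\C^N$. Then $\log|G|^2$ is
plurisubharmonic and $|G|^2$ is smooth. On compact subsets of $B$, Cauchy's estimates bound
the derivatives of $|G|^2$ and the Lipschitz constant of $|G|$ independently of $G$.

\begin{lem}\label{lem:pointwise}
Let $B'\subset\subset B$, $k\geq 0$, and let $h\in\OO(B)$ satisfy
$\int_B|h|^2|G|^{-2k}d\lambda\le1$. Then $|\partial^\beta h|\le C_{k,\beta}|G|^{k-N-|\beta|}$
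on $B'\cap\{G\ne0\}$.
\end{lem}

\begin{proof}
On the ball of radius $c|G(z)|$ about $z\in B'$ we have $|G|\le2|G(z)|$.
Apply Cauchy's estimates on this ball.
\end{proof}

Let $\EE$ denote smooth functions. We use two theorems of Malgrange
(\cite{Mal}, Chapter VI). If $\alpha$ is an $(r\times m)$-matrix of holomorphic functions on
$B$, then $\alpha\EE(B)^m$ is closed in $\EE(B)^r$. Also, $\EE$ is flat over $\OO$, so an exact
sequence of free $\OO$-modules remains exact with smooth coefficients.

\begin{prop}\label{prop:AR}
Let $B_0\subset\subset B$ be balls, $\alpha$ an $(r\times m)$-matrix of functions holomorphic
near $\o B$, and $l\ge1$ an integer. There are $k$ and $C$ with the following property.
For every holomorphic weight $G$ on $B$ and every $U\in\alpha\OO(B)^m$, there is
$a\in\OO(B_0)^m$ with $U=\alpha a$ on $B_0$ and
\[
|a|^2\le C|G|^{2l}\int_B|U|^2|G|^{-2k}\,d\lambda\quad\text{on }B_0,
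\]
provided that the integral is finite.
\end{prop}

\begin{proof}
We may assume that $|G|$ is bounded below by a positive number. Otherwise, replace $G$ by
$(G,\epsilon)/\sqrt2$, let $\epsilon\to0$, and use Montel's theorem.
We may also assume that the integral is at most $1$.
For a smooth function or form $u$, a ball $B'\subset\subset B$ and an integer $s\ge0$, put
\[
[u]_{s,B'}=\max_{|\beta|\le s}\ \sup_{B'}\ |G|^{-s}|D^\beta u| ,
\]
where $D^\beta$ runs through the real partial derivatives.

\smallskip
\emph{Step 1: smooth division.}
Given a holomorphic matrix $\alpha$, $s$ and $B'$, we show that there are $s'\ge s$, a ball
$B''$ with $B'\subset B''\subset\subset B$, and $C$ such that
\begin{equation}\label{eq:smoothdiv}
\begin{gathered}
\text{every $u\in\alpha\EE(B)^m$ with $[u]_{s',B''}\le1$ can be written}\\
\text{as $u=\alpha w$ with $w\in\EE(B)^m$ and $[w]_{s,B'}\le C$.}
\end{gathered}
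\end{equation}
By Malgrange's theorem and the open mapping theorem, there are $s_1$, $B''$ and $C$ such that
every element of $\alpha\EE(B)^m$ with $C^{s_1}(B'')$-norm at most $t>0$ has a preimage with
$C^s(B')$-norm at most $Ct$. Put $s'=3s+2s_1$.

Choose smooth functions $\chi,\tilde\chi$ with compact support in $(1/4,4)$ such that
$\tilde\chi\chi=\chi$ and $\sum_{j\in\Z}\chi(4^jt)=1$ for $t>0$.
Let $\chi_j=\chi(4^j|G|^2)$ and $\tilde\chi_j=\tilde\chi(4^j|G|^2)$ for $j\ge0$.
Only finitely many of these are nonzero, and $\sum\chi_j=1$.
Their derivatives of order $i$ are $O(4^{ij})$ on $B''$, and
$2^{-j-1}<|G|<2^{-j+1}$ on their supports. Hence $\chi_ju=\alpha w_j$ with
\[
\|w_j\|_{C^s(B')}\le C4^{js_1}2^{-js'}=C2^{-3js}.
\]
Then $w=\sum\tilde\chi_jw_j$ satisfies $\alpha w=u$. At each point at most two terms are nonzero,
so $[w]_{s,B'}\le C$.

\smallskip
\emph{Step 2: a chain of forms.}
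By the theorems of Oka and Cartan, there are holomorphic matrices
$\alpha_0=\alpha,\alpha_1,\dots,\alpha_N$ near $\o B$ with
$\ker\alpha_{i-1}=\operatorname{im}\alpha_i$ as sheaves. By flatness, we can successively solve
\[
\alpha_0w_0=U,\qquad\alpha_iw_i=\dq w_{i-1}\quad(1\le i\le N)
\]
with smooth vector-valued $(0,i)$-forms $w_i$ on $B$.
Fix a ball $B'$ with $B_0\subset\subset B'\subset\subset B$. We use \eqref{eq:smoothdiv} at
each stage, choosing the parameters in the order $i=N,\dots,0$. This shows that the solutions
can be taken with
\[
[w_i]_{l+N,B'}\le C\quad\text{for all }i,
\]
provided that $[U]_{s^*,B^*}\le C$ for a certain $s^*$ and $B^*\subset\subset B$ which do not
depend on $G$ or $U$. By Lemma \ref{lem:pointwise}, this holds if $k=2s^*+N$.

\smallskip
\emph{Step 3: correction.}
Consider the norm $\|w\|^2=\int_{B'}|w|^2|G|^{-2(l+N)}d\lambda$.
By H\"ormander's theorem (\cite{Hoe2}, Theorem 4.4.2), every $\dq$-closed form $w$ of positive
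degree and finite norm equals $\dq b$ for some $b$ with $\|b\|\le C\|w\|$.
The form $w_N'=w_N$ is $\dq$-closed for reasons of degree.
Suppose that $i\geq 1$, and that $w_i'$ is $\dq$-closed with $\alpha_iw_i'=\alpha_iw_i$ and
$\|w_i'\|\le C$. Solve $\dq b=w_i'$ and put $w_{i-1}'=w_{i-1}-\alpha_ib$.
Then $w'_{i-1}$ has the same three properties. In the end, $a=w_0'$ is holomorphic,
$\alpha a=U$ and $\|a\|\le C$. Lemma \ref{lem:pointwise} gives $|a|\le C|G|^l$ on $B_0$.
\end{proof}

To pass to a singular set $Y\subset\C^N$, we first extend with a Jacobian factor and then
divide this factor out.

\begin{lem}\label{lem:jac}
Let $Y\subset\C^N$ be a closed analytic set of pure dimension and $B$ a ball.
There are a constant $C$ and an entire function $\theta$, whose zero set is nowhere dense in
$Y\cap B$, with the following property. For every smooth plurisubharmonic function $\Psi$ on $B$ and every
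$f\in\OO(Y^*\cap B)$ with $\int_{Y\cap B}|f|^2e^{-\Psi}dV_Y<\infty$, there is $U\in\OO(B)$ with
$U=\theta f$ on $Y^*\cap B$ and
\[
\int_B|U|^2e^{-\Psi}d\lambda\le C\int_{Y\cap B}|f|^2e^{-\Psi}dV_Y .
\]
\end{lem}

\begin{proof}
Let $r$ be the codimension of $Y$. We may assume $r\ge1$.
Take finitely many entire functions generating the ideal sheaf of $Y$ near $\o B$, and let
$s=(s_1,\dots,s_r)$ consist of generic linear combinations of them.
Near $\o B$, the form $\omega=ds_1\wedge\dots\wedge ds_r$ is nonzero on $\{s=0\}-Y$ by Sard's
theorem, and it is nonzero on a dense subset of $Y$.
Let $Z=\{z\in B:s(z)=0,\ \omega(z)\ne0\}$.

By the extension theorem of Manivel and Demailly (\cite{De3}, Theorem 4.1), every $g\in\OO(Z)$
for which $\int_Z|g|^2|\omega|^{-2}e^{-\Psi}dV_Z$ is finite has an extension $U\in\OO(B)$ such that
$\int_B|U|^2e^{-\Psi}d\lambda$ is at most $C$ times this integral.
Let $\theta$ be a generic linear combination of the coefficients of $\omega$.
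The set $Y\cap Z$ is a union of components of the manifold $Z$, and it is dense in $Y\cap B$.
Take $g=\theta f$ on $Y\cap Z$ and $g=0$ on the other components.
\end{proof}

\begin{prop}\label{prop:Y}
Let $Y\subset\C^N$ be a closed analytic set of pure dimension, $B_0\subset\subset B$ balls,
$\alpha$ an $(r\times m)$-matrix of bounded holomorphic functions on $Y^*\cap B$, and $l\ge1$
an integer. There are $k$ and $C$ with the following property.
Let $G$ be a holomorphic weight on $B$, and let $f=\alpha a^0$ on $Y^*\cap B$ for some
$a^0\in\OO(B)^m$. Then there is $a\in\OO(B_0)^m$ with $f=\alpha a$ on $Y^*\cap B_0$ and
\[
|a|^2\le C|G|^{2l}\int_{Y\cap B}|f|^2|G|^{-2k}\,dV_Y\quad\text{on }B_0,
\]
provided that the integral is finite.
\end{prop}

\begin{proof}
As before, we may assume that $G$ has no zeros. Fix a ball $B_1$ with
$B_0\subset\subset B_1\subset\subset B$. By Lemma \ref{lem:jac} with $\Psi=0$, the matrix
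$\theta\alpha$ extends to a holomorphic matrix $\tilde\alpha$ on $B$.
Let $\beta$ be a holomorphic matrix whose columns generate, near $\o{B_1}$, the sheaf of
$r$-tuples vanishing on $Y$. Take $k$ from Proposition \ref{prop:AR} for the matrix
$(\tilde\alpha,\beta)$ and the balls $B_0\subset\subset B_1$.

By Lemma \ref{lem:jac} with $\Psi=k\log|G|^2$, the tuple $\theta f$ has an extension $U$ with
\[
\int_B|U|^2|G|^{-2k}d\lambda\le C\int_{Y\cap B}|f|^2|G|^{-2k}dV_Y .
\]
Since $U-\tilde\alpha a^0$ vanishes on $Y$, Theorem B shows that $U$ lies in the image of
$(\tilde\alpha,\beta)$ over $B_1$. So $U=\tilde\alpha a+\beta b$ on $B_0$, where $a$ satisfies the
required estimate. On $Y^*\cap B_0$ this reads $\theta f=\theta\alpha a$, and we can cancel $\theta$.
\end{proof}

\section{Weighted $L^2$-estimates on singular spaces}\label{sec:proofs}

In sections \ref{sec:pe} to \ref{sec:pdbar} we fix balls
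$B_0\subset\subset B_1\subset\subset B\subset\C^N$ with $\Omega\subset B_0$.
The exponent $A_1$ is the one from Theorem \ref{thm:sandwich} for $B$.

\subsection{Extension from subvarieties}\label{sec:pe}

\begin{proof}[Proof of Theorem \ref{thm:ext}]
Take $k$ from Proposition \ref{prop:Y} for $\alpha=1$ and $l=1$, and put $A=kA_1$.
By Theorem B, $f$ is the restriction of an entire function $a^0$. We may assume that
$I=\int_Y|f|^2e^{-A\varphi}dV_Y$ is finite. Let $G$ be as in \eqref{eq:sandwich}.
Then $\int_{Y\cap B}|f|^2|G|^{-2k}dV_Y\le CI$. So there is $F\in\OO(B_0)$ with $F=f$ on
$Y\cap B_0$ and $|F|^2\le CI|G|^2$. By \eqref{eq:sandwich},
$\int_\Omega|F|^2e^{-\varphi}dV\le CI$.
\end{proof}

\subsection{Skoda division}

We use Skoda's theorem \cite{Sk} in the following form. Let $\Psi$ be plurisubharmonic on
$B_1$, $H\in\OO(B_1)^m$ and $F\in\OO(B_1)$. If the right-hand side below is finite, then
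$F=\sum u_jH_j$ with $u\in\OO(B_1)^m$ and
\begin{equation}\label{eq:skoda}
\int_{B_1}\frac{|u|^2e^{-\Psi}}{|H|^{2(N+1)}}\,d\lambda\le
(N+1)\int_{B_1}\frac{|F|^2e^{-\Psi}}{|H|^{2(N+2)}}\,d\lambda .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:div}]
We may assume that $h\not\equiv0$. By \eqref{eq:bdd}, $h$ has an extension $H\in\OO(B)^m$ with
$|H|\le C_1$. Let $G$ be as in \eqref{eq:sandwich}. Then $G'=(G_iH_j/C_1)_{i,j}$ is a
holomorphic weight with $|G'|=|G||H|/C_1$.

Take $k$ from Proposition \ref{prop:Y} for $Y=X$, $\alpha=1$, $l=N+2$ and the balls
$B_1\subset\subset B$. Put $A=kA_1$. Then $\int_{X\cap B}|f|^2|G'|^{-2k}dV\le CI$.
So $f$ has an extension $F\in\OO(B_1)$ with
\[
|F|^2\le CI(|G||H|)^{2(N+2)}.
\]
By \eqref{eq:skoda} with $\Psi=(N+1)\log|G|^2$, we can write $F=\sum u_jH_j$ with
$\int_{B_1}|u|^2|G|^{-2(N+1)}d\lambda\le CI$.
Lemma \ref{lem:pointwise} gives $|u|^2\le CI|G|^2$ on $B_0$, and \eqref{eq:sandwich} completes
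the proof.
\end{proof}

\subsection{The $\dq_w$-equation}\label{sec:pdbar}

\begin{proof}[Proof of Theorem \ref{thm:dbar}]
Let $B_2\supset\supset B$ be a larger ball. Choose a projective resolution
$\sigma:M\to X\cap B_2$, biholomorphic over $X^*$, which factors through the Nash blow-up.
Then the tangent bundle of $X^*$ extends to a holomorphic subbundle
$\mathcal N\subset M\times\C^N$, which we give the induced metric.
Let $M_B=\sigma^{-1}(B)$, and fix a K\"ahler form $\omega_M$ near $\o{M_B}$.

\smallskip
\emph{Step 1: transfer to $M$.}
The determinant of $d\sigma:TM\to\mathcal N$ is a holomorphic section $\tau$ of
$K_M\otimes\det\mathcal N$, and $\sigma^*dV=|\tau|^2dV_M$. Put
\[
E=\Lambda^p\mathcal N^*\otimes K_M\otimes\det\mathcal N .
\]
Multiplication by $\tau$ turns $(p,0)$-forms $u$ on $X^*$ into sections $\hat u$ of $E$, and
$|\hat u|^2dV_M=\sigma^*(|u|^2dV)$. It turns the $(p,1)$-form $v$ into an $E$-valued
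$(0,1)$-form $\hat v$. Since $d\sigma$ is bounded, $|\hat v|^2dV_M\le C\sigma^*(|v|^2dV)$ on $M_B$.

A $\dq$-equation between square-integrable forms extends across analytic sets
(\cite{De1}, Lemme 6.9). So by assumption, $\hat v$ has square-integrable primitives over the
members of an open cover of $X\cap B$. Their differences form a cocycle in the coherent sheaf
$\sigma_*E$. By Theorem B, $\hat v=\dq u_0$ for some $u_0\in L^2_{loc}(M_B,E)$.

\smallskip
\emph{Step 2: fixed data.}
Let $\mathcal L$ be a high power of a $\sigma$-ample line bundle. Near $\o{M_B}$, the bundle
$E^*\otimes\mathcal L$ is then generated by finitely many sections, and
$\mathcal L\otimes K_M^{-1}$ has a metric with curvature $\ge\omega_M$.
In particular, $E$ is a subbundle of a direct sum $\mathcal H$ of copies of $\mathcal L$.
Choose sections $s_1,\dots,s_m$ generating $\sigma_*\mathcal H$, and sections
$\xi_1,\dots,\xi_r$ generating $\sigma_*(\mathcal H/E)^*$, near $X\cap\o B$.
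Over $X^*\cap B$, the common kernel of the $\xi_i$ is $E$.
The entries of $\alpha=(\xi_i(s_j))$ are bounded holomorphic functions on $X^*\cap B$.
Take $k$ from Proposition \ref{prop:Y} for $Y=X$, this $\alpha$ and $l=1$.
Fix $\gamma>1$ such that $|\tau|^{-2/(\gamma-1)}$ is integrable on $M_B$, and put
$A=1+k\gamma A_1$.

\smallskip
\emph{Step 3: the solution.}
Let $I=\int_X|v|^2e^{-A\varphi}dV$, and let $G$ be as in \eqref{eq:sandwich} for the weight
$\gamma\varphi$. We omit $\sigma$ when pulling back functions. By H\"older's inequality,
\begin{equation}\label{eq:GM}
\int_{M_B}|G|^2e^{-\varphi}dV_M\le
C\Big(\int_{M_B}|G|^{2\gamma}e^{-\gamma\varphi}|\tau|^2dV_M\Big)^{1/\gamma}\le C .
\end{equation}
The manifold $M_B$ is K\"ahler and weakly pseudoconvex, and $\mathcal L\otimes K_M^{-1}$ is
positive. So the $L^2$-existence theorem with the plurisubharmonic weight
$\varphi+k\log|G|^2$ (see \cite{De1}) gives a section $u'$ of $\mathcal H$ with
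$\dq u'=\hat v$ and
\begin{equation}\label{eq:uprime}
\int_{M_B}\frac{|u'|^2e^{-\varphi}}{|G|^{2k}}\,dV_M\le
C\int_{M_B}\frac{|\hat v|^2e^{-\varphi}}{|G|^{2k}}\,dV_M\le CI .
\end{equation}
It remains to correct $u'$ to a section of $E$.

The section $u'-u_0$ is holomorphic. By Theorem B, it equals $\sum a^0_js_j$ with
$a^0\in\OO(B)^m$. Since $\xi_i(u_0)=0$, the tuple $f=(\xi_i(u'))_i$ equals $\alpha a^0$.
By \eqref{eq:uprime}, $\int_{X\cap B}|f|^2|G|^{-2k}dV\le CI$.
Proposition \ref{prop:Y} now gives $a\in\OO(B_0)^m$ with $f=\alpha a$ and $|a|^2\le CI|G|^2$. Put
\[
\hat u=u'-\sum a_js_j\quad\text{on }\sigma^{-1}(B_0).
\]
Then $\xi_i(\hat u)=0$ for all $i$, so $\hat u$ is a section of $E$, and $\dq\hat u=\hat v$.
By \eqref{eq:GM} and \eqref{eq:uprime}, $\int|\hat u|^2e^{-\varphi}dV_M\le CI$.
The corresponding $(p,0)$-form $u$ is the required solution.
\end{proof}

\subsection{Necessity of the assumptions}\label{sec:sharp}

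On any analytic set $Z$ of pure dimension $n$ in a domain of $\C^N$, holomorphic functions
satisfy the sub-mean value inequality
\begin{equation}\label{eq:mean}
|f(x)|^2\le Cr^{-2n}\int_{Z\cap B(x,r)}|f|^2dV_Z
\end{equation}
for all balls $B(x,r)$ in that domain with $x\in Z$. The estimate \eqref{eq:bdd} also holds without
irreducibility. Hence, near any point of an open set $\Omega\subset Z$, the Lipschitz constant of
$f\in\OO(\Omega)$ is at most $C\|f\|_{L^2(\Omega)}$.

\begin{proof}[Proof of Theorem \ref{thm:char}]
The implication (i) $\Rightarrow$ (ii) follows from Theorem \ref{thm:point}.
If $\varphi(x)=-\infty$, there is nothing to prove.

Suppose that $X$ is reducible at $x_0$. Choose a small Stein neighborhood $U=X_1\cup X_2$ of $x_0$,
where $X_1$ represents one branch at $x_0$ and $X_2$ the union of the others.
Choose $h\in\OO(U)$ with $|h|\le1/2$ which vanishes on $X_2$ but not on the germ of $X_1$.
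Let $\Omega\subset\subset U$ be a neighborhood of $x_0$, and assume that (ii) holds with
constants $A$ and $C$. Take points $x_j\to x_0$ in $\Omega$ with $h(x_j)\ne0$.
Choose $c_j>0$ with $|h(x_j)|^{-2Ac_j}\le2$, and then $\epsilon_j\in(0,1/2)$ with
$\epsilon_j^{-c_j}\ge j$. For the weights
\[
\varphi_j=c_j\log(|h|^2+\epsilon_j)\in\PSH^-(U),
\]
property (ii) gives $f_j\in\OO(\Omega)$ with
\[
f_j(x_j)=1,\qquad\int_\Omega|f_j|^2dV\le2C,\qquad\int_{X_2\cap\Omega}|f_j|^2dV\le2C/j .
\]
By \eqref{eq:mean} on $X_2$, we have $f_j(x_0)\to0$. But the $f_j$ are uniformly Lipschitz near
$x_0$. This is a contradiction.

Finally, on the surface $\{z_1z_2=z_3^k\}$ take $\varphi=\frac1k\log|z_1|^2$ and $x=(s,0,0)$ with
small $s>0$. Let $f$ be as in (ii). Near a point $(0,z_2,0)$ with $z_2\neq0$, the functions
$z_2,z_3$ are local coordinates and $e^{-\varphi}=|z_2|^{2/k}|z_3|^{-2}$.
So $f$ vanishes at all such points of $\Omega$, and hence at the origin. Since $f(x)=1$, the
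Lipschitz bound gives
\[
cs^{-2}\le\int_\Omega|f|^2dV\le Ce^{-A\varphi(x)}=Cs^{-2A/k}.
\]
Letting $s\to0$, we obtain $A\ge k$.
\end{proof}

\end{document}
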